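\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Pc}{P_{\rm c}}
\newcommand{\Pd}{P_{\rm d}}
\newcommand{\Lc}{L_{\rm c}}
\newcommand{\Ld}{L_{\rm d}}
\newcommand{\lc}{\lambda_{\rm c}}
\newcommand{\ld}{\lambda_{\rm d}}
\newcommand{\one}{{\mathbf 1}}
\let\epsilon=\varepsilon
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Real}{Re}
\def\arXiv#1{\href{http://arxiv.org/abs/#1}{arXiv:#1}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

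\begin{document}

\title[Discrete and continuous ground state energies]{Sharp comparison of discrete and continuous semiclassical ground state energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d(h)$ be the ratio of the ground state energies of the discrete and the continuous Schr\"odinger operators with potential $V(hx)$, $\inf V=0$. Becker, Wittsten and Zworski proved that $d(h)=1+\mathcal O(h)$ for smooth periodic potentials with a barrier. We remove the barrier and the periodicity, and find the order of the error for every potential with bounded derivatives: $1-d(h)\asymp h^{2k/(k+2)}$ if the maximal order of vanishing $k$ is finite, and $1-d(h)=h^{2+o(1)}$ otherwise. For periodic potentials we obtain the optimal constants in the $\mathcal O(h)$ bound. We also show that, among H\"older classes, $C^{2,1}$ is the threshold for that bound and $C^{1,1}$ is the threshold for $d(h)\to1$.
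\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $V$ be a bounded continuous real function on $\RR^n$ and let $0<h\le1$. We compare the lattice operator
\begin{equation}\label{eq:Pd}
\Pd(h):=\Ld+V(h\gamma),\qquad \Ld v(\gamma):=\sum_{|\gamma'-\gamma|=1}(v(\gamma)-v(\gamma')),\qquad \gamma\in\ZZ^n,
\end{equation}
on $\ell^2(\ZZ^n)$ with the operator
\begin{equation}\label{eq:Pc}
\Pc(h):=\Lc+V(hx),\qquad \Lc:=-\Delta,\qquad x\in\RR^n,
\end{equation}
on $L^2(\RR^n)$ with domain $H^2(\RR^n)$. Put
\[
\lambda_\bullet(h):=\min\Spec(P_\bullet(h)),\quad \bullet={\rm c},{\rm d},\qquad d(h):=\ld(h)/\lc(h).
\]
Our basic assumption is
\begin{equation}\label{eq:V}
\inf V=0,\qquad \lc(1)>0 .
\end{equation}
The first condition is a normalization: adding a constant to $V$ does not change $\lc-\ld$. The second says only that $d(h)$ is defined. Indeed, $\Pc(h)$ is unitarily equivalent to $-h^2\Delta+V$, so that
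\begin{equation}\label{eq:h2}
h^2\lc(1)\le\lc(h)\le\lc(1).
\end{equation}
Every non-constant periodic (that is, $\ZZ^n$-periodic) $V$ with minimum $0$ satisfies \eqref{eq:V}, by Lemma \ref{l:poin}.

For $s=N+\alpha$, $N\in\mathbb N_0$, $0<\alpha\le1$, let $\cC^s$ be the H\"older space $C^{N,\alpha}(\RR^n)$, with bounds uniform on $\RR^n$. Thus $\cC^2=C^{1,1}$ and $\cC^3=C^{2,1}$. For $V\in\cC^\infty:=\bigcap_s\cC^s$ define
\[
k:=\inf\Big\{j:\ \inf_{x\in\RR^n}\sum_{|\beta|\le j}|\partial^\beta V(x)|>0\Big\}\in\{2,3,\dots,\infty\}.
\]
For periodic $V$ this is the largest order to which $V$ vanishes at a point.

The ratio $d(h)$ was introduced by Detherage--Stier--Srivastava \cite{DSS}. They proved that $d(h)\le1$ for continuous periodic $V$ and irrational $h$, and that $d(h)\ge1-o(1)$ for a class of smooth periodic potentials with minima of finite order. Becker--Wittsten--Zworski \cite{BWZ} then proved that $d(h)=1+\cO(h)$ if $V$ is smooth, periodic, and has a barrier, meaning that it is positive on the boundary of a fundamental domain. Our main result gives the order of the error with neither periodicity nor a barrier.

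\begin{thm}\label{t:order}
Let $V\in\cC^\infty$ satisfy \eqref{eq:V}. Then $d(h)<1$ for all small $h$, and as $h\to0$,
\begin{equation}\label{eq:order}
1-d(h)\asymp h^{\frac{2k}{k+2}}\quad\text{if }k<\infty,\qquad\quad 1-d(h)=h^{2+o(1)}\quad\text{if }k=\infty .
\end{equation}
\end{thm}

In particular $d(h)=1+\cO(h)$ always holds, and this rate is attained exactly when $k=2$. For the potentials $\cos^4(2\pi x)$ and $\exp(-1/\sin^2(2\pi x))$, which were tested numerically in \cite[\S4]{BWZ}, the true orders are $h^{4/3}$ and $h^{2+o(1)}$. The term $o(1)$ cannot be dropped; see the remark at the end of \S\ref{s:comp}. The values $d(h)>1$ observed in \cite{BWZ} at rational $h$ do not occur once $h$ is small.

For periodic potentials we also find the best constants. Put
\[
Z:=V^{-1}(0),\qquad A(x):=(\tfrac12V''(x))^{1/2}\ \ (x\in Z),\qquad \mu:=\min_Z\tr A .
\]
Then $\mu>0$ if and only if $k=2$. Nothing is assumed about the geometry of $Z$.

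\begin{thm}\label{t:const}
Let $V$ be smooth, periodic and non-constant, with $\min V=0$. Then
\begin{equation}\label{eq:const}
\frac{\mu}{16n}\le\liminf_{h\to0}\frac{1-d(h)}h\le\limsup_{h\to0}\frac{1-d(h)}h\le\frac\mu{16}.
\end{equation}
For every $n$ there is such a $V$, with $\mu=1$, for which the first and the last inequality are both equalities.
\end{thm}

So for $n\geq2$ the limit need not exist. For $n=1$ and a single non-degenerate well, the coefficient $\mu/16$ was found in \cite[\S5]{BWZ}. Proposition \ref{p:1d} gives the leading coefficient in dimension one for every finite $k$.

The next theorem determines how much smoothness is needed.

\begin{thm}\label{t:reg}
{\rm(a)} If $V\in\cC^s$, $s>2$, satisfies \eqref{eq:V}, then $d(h)=1+\cO(h^{\min(1,s-2)})$.

{\rm(b)} If $V\in\cC^2$ is periodic and satisfies \eqref{eq:V}, then $d(h)\to1$ as $h\to0$.

{\rm(c)} Let $s>0$ and let $\omega(h)>0$ tend to $0$ with $h$. There exist a periodic $V\in\cC^s$, with a barrier and satisfying \eqref{eq:V}, and a sequence $h_j\to0$, such that
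\[
d(h_j)<\big(1+\omega(h_j)h_j^{s-2}\big)^{-1}.
\]
\end{thm}

Hence the $\cO(h)$ bound holds throughout $\cC^s$ if and only if $s\ge3$. For $s<2$ there are periodic potentials in $\cC^s$ with $\liminf d(h)=0$.

The upper bounds on $|1-d(h)|$ in Theorems \ref{t:order} and \ref{t:reg}(a) come from the following estimate, which is valid for all $h$ and for the entire spectrum.

\begin{thm}\label{t:spec}
Let $s>0$, $0\le V\in\cC^s$, and put $\Lambda:=h^{2s/(s+2)}$. There is $C$, depending only on $n$, $s$ and $\|V\|_{\cC^s}$, such that for $0<h\le1$ every point $E$ in the spectrum of one of the operators $\Pc(h)$, $\Pd(h)$ lies within $C(E^2+\Lambda E+h^s)$ of the spectrum of the other. In particular,
\begin{equation}\label{eq:bottom}
|\lc-\ld|\le C(\lc^2+\Lambda\lc+h^s).
\end{equation}
\end{thm}

As in \cite[\S3]{BWZ}, the error is controlled by $\|\Delta u\|^2$ for states $u$ of low energy. We bound this quantity in \S\ref{s:reg}, on the lattice and in the continuum at once, using the Fefferman--Phong uncertainty principle \cite{Fe}. The bound is a relative of the maximal inequalities of Shen \cite{Sh} and Auscher--Ben Ali \cite{AB} for reverse H\"older potentials. In \S\ref{s:comp} the two operators are related by Shannon interpolation, which makes localization to a well unnecessary. Fourier embeddings of this kind were used for the continuum limit, where the mesh tends to zero and the continuous operator is fixed, by Nakamura--Tadano \cite{NT} and Cornean--Garde--Jensen \cite{CGJ}. Theorems \ref{t:reg} and \ref{t:const} are proved in \S\ref{s:fin} and \S\ref{s:coef}.

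For finitely many non-degenerate wells, asymptotics of low-lying lattice eigenvalues are due to Klein--Rosenberger \cite{KR1,KR2}; see also Keller--Pettinari--van de Ven \cite{KPV}. The asymptotics $\lc\sim\mu h$, which we recover in \S\ref{s:coef}, is a form of Melin's inequality \cite{Me}. We do not determine the leading coefficient when $n\ge2$ and $2<k<\infty$, nor the factor $h^{o(1)}$ when $k=\infty$.

\section{Regularity of states of low energy}\label{s:reg}

In this section $P=L+W$ is either of the operators \eqref{eq:Pd}, \eqref{eq:Pc}, and $W(x):=V(hx)$. Cubes are half-open and parallel to the axes. In the discrete case integrals are sums over lattice points, and measure is counting measure. We write $\mathcal E_Q(u)$ for $\int_Q|\nabla u|^2$, respectively for the sum of $|u(\gamma)-u(\gamma')|^2$ over the edges contained in $Q$. For disjoint cubes these add up to at most $\langle Lu,u\rangle$. If $Q$ has side $\ell$ (an integer in the discrete case) and $u_Q$ is the mean of $u$ on $Q$, the Poincar\'e inequality reads
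\begin{equation}\label{eq:poin}
\int_Q|u-u_Q|^2\le C\ell^2\mathcal E_Q(u).
\end{equation}

\begin{lemm}\label{l:poin}
If $G\subset Q$ has measure at least $c_0\ell^n$, then
\[
\int_Q|u|^2\le C(n,c_0)\Big(\ell^2\mathcal E_Q(u)+\int_G|u|^2\Big).
\]
\end{lemm}

\begin{proof}
Combine \eqref{eq:poin} with $c_0\int_Q|u_Q|^2\le\int_G|u_Q|^2\le2\int_G|u|^2+2\int_Q|u-u_Q|^2$.
\end{proof}

We need two more standard facts. Let $p$ be a polynomial of degree at most $N$, and put $\|p\|:=\sup_{[-1,1]^n}|p|$. If $q\subset[-1,1]^n$ is a cube of side $\delta$, equivalence of norms gives $\|p\|\le C\delta^{-N}\sup_q|p|$ and $\sup_q|\nabla p|\le C\delta^{-1}\sup_q|p|$. Hence, with $c=c(n,N)>0$,
\begin{equation}\label{eq:poly}
|p|\ge c\,\delta^N\|p\|\quad\text{on some cube of side $c\delta$ contained in $q$.}
\end{equation}

The other fact is the IMS formula, see \cite{Si}. For a real bounded Lipschitz function $f$ put $\Gamma f:=|\nabla f|$, respectively $\Gamma f(\gamma)^2:=\frac12\sum_{|\gamma'-\gamma|=1}|f(\gamma)-f(\gamma')|^2$. Then, for $u$ in the domain of $P$ and in the sense of forms,
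\begin{equation}\label{eq:IMS}
\langle Pfu,fu\rangle\le\Real\langle Pu,f^2u\rangle+\|(\Gamma f)u\|^2 .
\end{equation}
In the continuum this is an equality. On the lattice, the edge $\{\gamma,\gamma'\}$ contributes $(f(\gamma)-f(\gamma'))^2\Real u(\gamma)\overline{u(\gamma')}$ to the difference of the first two terms, which gives \eqref{eq:IMS}.

The following estimate is the basis of the paper.

\begin{prop}\label{p:max}
Let $0\le V\in\cC^s$, $0<h\le1$, $E\geq0$, and $u\in\Ran\one_{[0,E]}(P)$. Then
\begin{equation}\label{eq:max}
\|Lu\|^2\le CE(E+\Lambda)\|u\|^2 .
\end{equation}
If $s>1$ and $E\le1$, then also
\begin{equation}\label{eq:max3}
\|L^{3/2}u\|^2\le C(E+\Lambda)^3\|u\|^2 .
\end{equation}
The constants depend only on $n$, $s$ and $\|V\|_{\cC^s}$.
\end{prop}

\begin{proof}
For $E>1$, \eqref{eq:max} follows from the boundedness of $W$. Let $E\le1$ and let $R\ge1$ be the largest power of $2$ with $R^2\max(E,\Lambda)\le1$. Then $R^{-2}\le4(E+\Lambda)$ and $R^2(hR)^s\le1$. So the Taylor polynomial $p_x$ of degree $N$ of $z\mapsto R^2W(x+Rz)$ satisfies
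\begin{equation}\label{eq:taylor}
|R^2W(x+Rz)-p_x(z)|\le C|z|^s,\qquad x,z\in\RR^n .
\end{equation}
Define the weight
\[
\rho(x):=1+\sup_{z\in\RR^n}e^{-|z|}R^2W(x+Rz).
\]
From the definition and \eqref{eq:taylor},
\begin{equation}\label{eq:rho}
R^2W\le\rho\le CR^2,\qquad \rho(y)\le e^{|x-y|/R}\rho(x),\qquad \rho(x)\asymp1+\|p_x\| .
\end{equation}

We first show that for $\sigma:=1/(N+3)$ and a large constant $K$,
\begin{equation}\label{eq:FP}
\|\one_{\rho\ge K}\,\rho^\sigma w\|^2\le CR^2\langle Pw,w\rangle
\end{equation}
for all $w$ in the form domain. Tile $\RR^n$ by cubes of side $R$, and consider a tile $Q$ containing a point $x$ with $M:=\rho(x)\ge K$. For large $K$ we have $\|p_x\|\ge cM$. Choose a power of two, $\delta$, with $M^{-\sigma}\le\delta<2M^{-\sigma}$, and put $\ell:=\delta R$. Since $M\le CR^2$ and $\sigma\le\frac13$, we have $\ell\ge cM^{1/6}$. Thus, for large $K$, $\delta$ is small and $\ell$ is a large integer.

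Divide $Q$ into cubes $q$ of side $\ell$. By \eqref{eq:poly} and \eqref{eq:taylor}, each $q$ contains a cube of side $c\ell$ on which
\[
R^2W\ge c\,\delta^NM-C\ge c\,\delta^{-3}-C\ge\delta^{-2},
\]
that is, $W\ge\ell^{-2}$. As $\ell$ is large, this cube also contains a fixed proportion of the lattice points of $q$. In both cases Lemma \ref{l:poin} gives
\[
\int_q|w|^2\le C\ell^2\Big(\mathcal E_q(w)+\int_qW|w|^2\Big).
\]
Since $\ell^2\le4M^{-2\sigma}R^2$ and $\rho\le CM$ on $Q$, summation over $q$ and $Q$ proves \eqref{eq:FP}.

We now raise the power of $\rho$. Let $\mathcal B$ be the unit ball of $\Ran\one_{[0,E]}(P)$, and note that $R^2P$ maps $\mathcal B$ into itself. For $a>0$ put
\[
m_a:=\sup_{u\in\mathcal B}\|\one_{\rho\ge K}\,\rho^au\|<\infty,\qquad f:=(\rho^a-(eK)^a)_+ .
\]
By \eqref{eq:FP}, $m_\sigma\le CRE^{1/2}$. If $\rho(x)<K$ then $f=0$ on the unit ball about $x$, by \eqref{eq:rho}. Therefore
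\[
0\le f\le\one_{\rho\ge K}\,\rho^a,\qquad\Gamma f\le C_aR^{-1}\one_{\rho\ge K}\,\rho^a .
\]
For $u\in\mathcal B$, \eqref{eq:FP} and \eqref{eq:IMS} give
\[
\|\one_{\rho\ge K}\,\rho^\sigma fu\|^2\le C\|fR^2Pu\|\,\|fu\|+CR^2\|(\Gamma f)u\|^2\le C_am_a^2 .
\]
Since $\rho^a\le f+(eK)^a$, it follows that $m_{a+\sigma}\le C_a(m_a+m_\sigma)$. After finitely many steps we obtain $m_1+m_2\le CRE^{1/2}\le C$. Hence, for $u\in\mathcal B$,
\[
\|Wu\|^2\le KR^{-2}\langle Wu,u\rangle+R^{-4}m_1^2\le CR^{-2}E .
\]
As $Lu=Pu-Wu$, this proves \eqref{eq:max}.

If $s>1$ then $|\nabla W(x)|=R^{-3}|\nabla p_x(0)|$, so $\Gamma W\le CR^{-3}\rho$ by \eqref{eq:rho}. Also $\|\rho^2u\|\le K^2+m_2\le C$. Thus \eqref{eq:IMS} with $f=W$ gives
\[
\|L^{1/2}Wu\|^2\le E\|W^2u\|+CR^{-6}\|\rho u\|^2\le CR^{-6}.
\]
Together with $\|L^{1/2}Pu\|^2\le E^3$, this proves \eqref{eq:max3}.
\end{proof}

\section{Comparison of the spectra}\label{s:comp}

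We begin by removing the high frequencies of the potential. Fix a real even $\varphi\in C_{\rm c}^\infty((-1,1)^n)$ equal to $1$ near $0$, and let $D=-i\nabla$. The convolution operator $\varphi(hD)$ reproduces polynomials, so $\|\varphi(hD)V-V\|_\infty\le Ch^s$. For a suitable constant $C_1$ we therefore have
\begin{equation}\label{eq:flat}
V^\flat:=\varphi(hD)V+C_1h^s,\qquad V+h^s\le V^\flat\le V+Ch^s,\qquad\|V^\flat\|_{\cC^s}\le C .
\end{equation}
Objects associated with $V^\flat$ carry the superscript $\flat$. Proposition \ref{p:max} applies to $P_\bullet^\flat$ with uniform constants. The Fourier transform of $W^\flat(x)=V^\flat(hx)$ is supported in $[-1,1]^n$.

Let $J:\ell^2(\ZZ^n)\to L^2(\RR^n)$ be Shannon interpolation,
\[
\widehat{Jv}(\xi):=\one_{[-\pi,\pi]^n}(\xi)\sum_\gamma v(\gamma)e^{-i\gamma\cdot\xi}.
\]
It is an isometry, $JJ^*=\Pi:=\one_{[-\pi,\pi]^n}(D)$, and $J^*u=u|_{\ZZ^n}$ when $u=\Pi u$. Moreover $J\Ld=\Theta(D)J$, where $\Theta(\xi):=\sum_j2(1-\cos\xi_j)$. On $[-\pi,\pi]^n$ we have $4\pi^{-2}|\xi|^2\le\Theta\le|\xi|^2$. Hence, for $m\geq0$,
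\begin{equation}\label{eq:J}
\begin{gathered}
\|\Lc^mJv\|\le C_m\|\Ld^mv\|,\qquad\|\Ld^mJ^*u\|\le\|\Lc^mu\|,\\
\|u\|^2-\|J^*u\|^2\le\pi^{-4m}\|\Lc^mu\|^2 .
\end{gathered}
\end{equation}
Define
\[
B:=\Pc^\flat J-J\Pd^\flat,\qquad\kappa(w,u):=\frac1{12}\sum_{j=1}^n\langle\partial_j^2w,\partial_j^2u\rangle,\qquad\kappa(u):=\kappa(u,u).
\]

\begin{lemm}\label{l:B}
For $v\in\ell^2$, and for $u\in H^2$ and $u\in H^3$ respectively,
\[
|\langle Bv,u\rangle|\le C\|\Ld v\|\,\|\Lc u\|,\qquad|\langle Bv,u\rangle-\kappa(Jv,u)|\le C\|\Ld^{3/2}v\|\,\|\Lc^{3/2}u\| .
\]
\end{lemm}

\begin{proof}
We have $B=(|D|^2-\Theta(D))J+T$ with $T:=W^\flat J-JW^\flat$. On $[-\pi,\pi]^n$,
\[
|\xi|^2-\Theta(\xi)=\tfrac1{12}\textstyle\sum_j\xi_j^4+\cO(|\xi|^6)=\cO(|\xi|^4),
\]
so the first summand of $B$ satisfies both estimates.

Let $\Pi_0:=\one_{[-1,1]^n}(D)$. If $u=\Pi_0u$, then $u$ and $W^\flat u$ both lie in $\Ran\Pi$, and so $J^*W^\flat u=W^\flat J^*u$. This shows that $T^*\Pi_0=0$ and $TJ^*\Pi_0=0$. Consequently $T=(1-\Pi_0)TJ^*(1-\Pi_0)J$, and for every $m\ge0$,
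\[
|\langle Tv,u\rangle|\le2\|W^\flat\|_\infty\|\Lc^mJv\|\,\|\Lc^mu\| .
\]
Take $m=1$ and $m=\frac32$, and use \eqref{eq:J}.
\end{proof}

\begin{lemm}\label{l:flat}
Every point $E$ in the spectrum of one of the operators $\Pc^\flat$, $\Pd^\flat$ lies within $CE(E+\Lambda)$ of the spectrum of the other.
\end{lemm}

\begin{proof}
Both spectra meet $[0,C]$, and $E>0$ by \eqref{eq:flat}. So we may assume that $0<E\le1$. Put $\epsilon:=E(E+\Lambda)$ and let $0<\eta<E$.

Suppose that $E\in\Spec(\Pc^\flat)$. Take a unit vector $u\in\Ran\one_{[E-\eta,E+\eta]}(\Pc^\flat)$ and put $v:=J^*u$. By \eqref{eq:J} with $m=\frac12$, $\|v\|^2\ge1-2\pi^{-2}>\frac34$. By \eqref{eq:max}, $\|\Ld v\|\le\|\Lc u\|\le C\epsilon^{1/2}$. For $w\in\ell^2$,
\begin{equation}\label{eq:inter}
\langle(\Pd^\flat-E)w,v\rangle=\langle Jw,(\Pc^\flat-E)u\rangle-\langle Bw,u\rangle ,
\end{equation}
and hence, by Lemma \ref{l:B},
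\begin{equation}\label{eq:weak}
|\langle(\Pd^\flat-E)w,v\rangle|\le\eta\|w\|+C\epsilon^{1/2}\|\Ld w\| .
\end{equation}
The choice $w=v$ gives $\langle\Pd^\flat v,v\rangle\le C_2E$. Therefore $v_1:=\one_{[0,4C_2E]}(\Pd^\flat)v$ satisfies $\|v_1\|^2\ge\frac12$.

If $\delta:=\dist(E,\Spec(\Pd^\flat))>0$, take $w:=(\Pd^\flat-E)^{-1}v_1$ in \eqref{eq:weak}. Then $\|w\|\le1/\delta$, and $\|\Ld w\|\le C\epsilon^{1/2}/\delta$ by the discrete case of \eqref{eq:max}. We obtain $\frac12\le(\eta+C\epsilon)/\delta$. Letting $\eta\to0$ gives $\delta\le C\epsilon$.

If $E\in\Spec(\Pd^\flat)$, take a unit vector $v\in\Ran\one_{[E-\eta,E+\eta]}(\Pd^\flat)$ and put $u:=Jv$. Then $\|u\|=1$, $\|\Lc u\|\le C\|\Ld v\|\le C\epsilon^{1/2}$, and for $w\in H^2$,
\[
\langle u,(\Pc^\flat-E)w\rangle=\langle J(\Pd^\flat-E)v,w\rangle+\langle Bv,w\rangle .
\]
This gives \eqref{eq:weak} with the two operators exchanged, and the rest of the argument is unchanged.
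\end{proof}

\begin{proof}[Proof of Theorem \ref{t:spec}]
By \eqref{eq:flat}, $\|P_\bullet-P_\bullet^\flat\|\le Ch^s$, so the first assertion follows from Lemma \ref{l:flat}. Applying it to $E=\min(\lc,\ld)$ gives \eqref{eq:bottom}.
\end{proof}

To pass from differences to ratios we need the size of $\lc$. Bounds of this type go back to \cite{Fe}; for isolated minima see also \cite{DSS}.

\begin{lemm}\label{l:size}
Assume \eqref{eq:V}. If $V\in\cC^2$, then $\lc\le Ch$. If $V\in\cC^\infty$, then $\lc\le C_jh^{2j/(j+2)}$ for every integer $2\le j\le k$, and $\lc\asymp h^{2k/(k+2)}$ when $k<\infty$.
\end{lemm}

\begin{proof}
We work with $-h^2\Delta+V$. Put $r:=h^{2/(j+2)}$, so that $h^2r^{-2}=r^j$. There is a point $x_0$ with $\sum_{|\beta|<j}|\partial^\beta V(x_0)|\le r^j$. For $j=2$ this follows from the inequality $|\nabla V|^2\le CV$, valid for $0\le V\in\cC^2$ (which also shows that $k\geq2$). For $2<j\le k$ it follows from the definition of $k$. Then $V\le Cr^j$ on $B(x_0,r)$, and a bump function on this ball gives the upper bounds.

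Let $j=k<\infty$. For every $x$, the Taylor polynomial $p$ of degree $k$ of $z\mapsto V(x+rz)$ satisfies $\|p\|\ge cr^k$, and the remainder is $\cO(r^{k+1})$ on $[-1,1]^n$. By \eqref{eq:poly}, for small $h$ every cube of side $r$ contains a cube of side $cr$ on which $V\ge ch^2r^{-2}$. Lemma \ref{l:poin} gives $-h^2\Delta+V\ge cr^k$.
\end{proof}

The next lemma identifies the leading term of $\lc-\ld$.

\begin{lemm}\label{l:sand}
Let $V\in\cC^\infty$ satisfy \eqref{eq:V}, fix $s\ge6$, and put $\tau:=\lc+\Lambda$. For small $h$ there are unit vectors $u_\pm\in H^3(\RR^n)$ such that
\begin{gather}
\langle\Pc u_\pm,u_\pm\rangle\le\lc+C\tau^2,\qquad\|\Lc^{3/2}u_\pm\|^2\le C\tau^3,\label{eq:upm}\\
\kappa(u_-)-C\tau^3\le\lc-\ld\le\kappa(u_+)+C\tau^3 .\label{eq:sand}
\end{gather}
\end{lemm}

\begin{proof}
We have $h^2\le\tau\le Ch$. Hence $\lambda_\bullet^\flat=\lambda_\bullet+\cO(\tau^3)$ by \eqref{eq:flat}, and $\ld=\lc+\cO(\tau^2)$ by \eqref{eq:bottom}.

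Let $u_-$ be a unit vector in the spectral subspace of $\Pc^\flat$ for $[\lc^\flat,\lc^\flat+\tau^3]$. It satisfies \eqref{eq:upm} by \eqref{eq:flat} and \eqref{eq:max3}. For $v:=J^*u_-$ we have $\|v\|^2=1+\cO(\tau^3)$ by \eqref{eq:J}. Likewise $\kappa(Jv,u_-)=\kappa(\Pi u_-,u_-)=\kappa(u_-)+\cO(\tau^3)$. Now \eqref{eq:inter} and Lemma \ref{l:B} give
\[
(\ld^\flat-\lc^\flat)\|v\|^2\le\langle(\Pd^\flat-\lc^\flat)v,v\rangle=-\kappa(u_-)+\cO(\tau^3).
\]
This is the first inequality in \eqref{eq:sand}.

Next let $v$ be a unit vector in the spectral subspace of $\Pd^\flat$ for $[\ld^\flat,\ld^\flat+\tau^3]$, and put $u_+:=Jv$. Proposition \ref{p:max} and \eqref{eq:J} give $\kappa(u_+)\le C\tau^2$ and the second bound in \eqref{eq:upm}. By Lemma \ref{l:B},
\[
\lc\le\langle\Pc u_+,u_+\rangle\le\langle\Pc^\flat u_+,u_+\rangle=\langle\Pd^\flat v,v\rangle+\langle Bv,u_+\rangle=\ld+\kappa(u_+)+\cO(\tau^3),
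\]
which gives the remaining two inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:order}]
Since $\sum_j\xi_j^4\ge|\xi|^4/n$, we have
\begin{equation}\label{eq:kin1}
12n\,\kappa(u_-)\ge\|\Delta u_-\|^2\ge\|\nabla u_-\|^4 .
\end{equation}
For $t\ge1$, the operator $-t^2\Delta+V(hx)$ is unitarily equivalent to $\Pc(th)$. Testing it on $u_-$ and using \eqref{eq:upm} gives
\begin{equation}\label{eq:kin2}
(t^2-1)\|\nabla u_-\|^2\ge\lc(th)-\lc(h)-C\tau^2 .
\end{equation}

Let $k<\infty$ and take $s=\max(k,6)$. By Lemma \ref{l:size}, $\tau\asymp\lc\asymp h^{2k/(k+2)}$, so \eqref{eq:bottom} gives $\lc-\ld\le C\lc^2$. The same lemma provides a constant $t$ with $\lc(th)\ge2\lc(h)$ for small $h$. Then $\|\nabla u_-\|^2\ge c\lc$ by \eqref{eq:kin2}, and $\lc-\ld\ge c\lc^2$ by \eqref{eq:kin1} and \eqref{eq:sand}. Thus $1-d(h)\asymp\lc$.

Let $k=\infty$ and take any integer $s\ge6$. Then $ch^2\le\lc\le C\Lambda$, and $\tau^3\le C\Lambda^3=o(h^4)$. With $t=1/h$, \eqref{eq:kin2} gives $\|\nabla u_-\|^2\ge ch^2$, and hence $\lc-\ld\ge ch^4$. Together with \eqref{eq:bottom} this yields
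\[
c_s\,h^{2+\frac4{s+2}}\le1-d(h)\le C_s\,h^{2-\frac4{s+2}}
\]
for small $h$. As $s$ is arbitrary, the theorem follows.
\end{proof}

\begin{rem}
When $k=\infty$ we have $\lc(2h)\ge2\lc(h)$ along a sequence $h\to0$, since otherwise $\lc(h)\ge ch$ along a dyadic sequence. Along the first sequence, \eqref{eq:kin2} with $t=2$ gives $1-d(h)\ge c\lc(h)$. If $V$ is periodic with isolated zeros, then Lemma \ref{l:poin}, applied on cubes of any fixed small side, shows that $\lc(h)/h^2\to\infty$. For such potentials $1-d(h)$ is not $\cO(h^2)$.
\end{rem}

\section{Potentials of finite smoothness}\label{s:fin}

This section contains the proof of Theorem \ref{t:reg}. For $s\ge2$ we have $\Lambda\le h$, and $ch^2\le\lc\le Ch$ by \eqref{eq:h2} and Lemma \ref{l:size}. Dividing \eqref{eq:bottom} by $\lc$ gives
\begin{equation}\label{eq:ratio}
|d(h)-1|\le C(h+h^{s-2}),
\end{equation}
which proves part (a).

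\subsection{The endpoint $s=2$}
Let $V\in\cC^2$ be periodic, and put
\[
e_h:=\varphi(hD)V-V,\qquad g_h(x):=h^{-2}\sup_{|y|_\infty\le h}|e_h(x+y)|\le C .
\]
By Rademacher's theorem, $\nabla V$ is differentiable at almost every $x$. At such a point, $V(x+y)$ is a quadratic polynomial in $y$ plus a remainder which is $o(|y|^2)$ as $y\to0$ and $\cO(|y|^2)$ everywhere. Since $\varphi(hD)$ reproduces polynomials, dominated convergence gives $g_h(x)\to0$. Hence $g_h\to0$ in $L^1([0,1]^n)$.

Fix $0<\delta<\frac12$ and tile $\RR^n$ by cubes $Q$ with integer vertices and side $\ell=\lceil\delta/h\rceil$. For small $h$, the mean of $|e_h(h\,\cdot)|$ over $Q$, in both the continuous and the discrete sense, is at most $h^2\delta^{-n}\|g_h\|_{L^1([0,1]^n)}=o(h^2)$. We use $|u|^2\le2|u-u_Q|^2+2|u_Q|^2$, the bound $|e_h|\le Ch^2$ and \eqref{eq:poin} to obtain
\[
|\langle e_h(h\,\cdot)u,u\rangle|\le C\delta^2\langle L_\bullet u,u\rangle+o(h^2)\|u\|^2 ,
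\]
with $C$ independent of $\delta$. Recall that $V^\flat=V+e_h+C_1h^2$ and $\lc\ge ch^2$, and that $\ld\le C\lc$ by \eqref{eq:ratio}. Since $\delta$ is arbitrary, the variational principle gives
\[
\lambda_\bullet^\flat=\lambda_\bullet+C_1h^2+o(\lc),\qquad\bullet={\rm c},{\rm d}.
\]
By Lemma \ref{l:flat}, $\lc^\flat-\ld^\flat=\cO(h\lc)$. Hence $\lc-\ld=o(\lc)$, which is part (b).

\subsection{Optimality}
For part (c) we use perturbations which vanish on the lattice, together with Baire's theorem. Let $\mathcal D$ be the set of smooth periodic functions $V\ge0$ which vanish near $0$, and let $\mathcal X$ be its closure in $\cC^s$. Let $\Sigma$ be the boundary of $[-\frac12,\frac12]^n$. Define $G_m$ as the set of $V\in\mathcal X$ which are positive on $\Sigma$ and satisfy
\[
\lc(h)>(1+\omega(h)h^{s-2})\ld(h)\quad\text{for some }h<1/m .
\]
Any element of $\bigcap_mG_m$ has the required properties. The sets $G_m$ are open in $\mathcal X$, so it suffices to show that they are dense.

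Fix $b\in\mathcal D$ positive on $\Sigma$. By Lemma \ref{l:poin}, $-\Delta+b\ge c_0>0$. Adding small multiples of $b$ shows that the functions $V\in\mathcal D$ which are positive on $\Sigma$ are dense in $\mathcal X$. Given such a $V$ and $0<\epsilon<1$, let $h$ be the reciprocal of a large integer, and put
\[
V_1(x):=V(x)+t\,b(x/h),\qquad t:=\epsilon h^s .
\]
Then $V_1\in\mathcal D$ and $\|V_1-V\|_{\cC^s}\le C\epsilon$. We indicate the potential in square brackets. Since $b$ vanishes on $\ZZ^n$,
\[
\ld[V_1]=\ld[V]\le\lc[V]\le C_Vh^2 .
\]
Here the first inequality comes from Theorem \ref{t:order}, and the second holds because $V$ vanishes on a ball. On the other hand, $\Pc[V_1]\ge(1-t)\Pc[V]+t(-\Delta+b)$, so for small $h$,
\[
\lc[V_1]\ge\lc[V]+t(c_0-\lc[V])\ge\ld[V_1]+\tfrac12c_0\epsilon h^s .
\]
Once $h<1/m$ and $C_V\omega(h)<\frac12c_0\epsilon$, we have $V_1\in G_m$. This completes the proof of Theorem \ref{t:reg}.\qed

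\section{The leading coefficient}\label{s:coef}

From now on $V$ is smooth, periodic and non-constant, $\min V=0$, and $k<\infty$. (If $k>2$, including $k=\infty$, then $\mu=0$ and \eqref{eq:const} follows from Theorem \ref{t:order}.) We take $s=\max(k,6)$ in Lemma \ref{l:sand}, so that $\tau\asymp h^{2k/(k+2)}$. It remains to evaluate $\kappa(u_\pm)$.

Let $u$ be either of $u_\pm$. Put $r:=h^{2/(k+2)}$, and let $w(z)$ be obtained from $u(x)$ by the unitary change of variables $hx=rz$. For a function $G$ we write $\widetilde G(z):=G(rz)$. Then $r^{-k}\Pc$ becomes $\widetilde P:=-\Delta+r^{-k}\widetilde V$, and \eqref{eq:upm} gives
\begin{equation}\label{eq:w}
\langle\widetilde Pw,w\rangle=r^{-k}\lc+o(1),\qquad\|w\|_{H^3}\le C,\qquad\kappa(u)=r^{2k}\kappa(w).
\end{equation}

\subsection{Quadratic wells}
Let $k=2$, so that $r=h^{1/2}$. Let $\nu_h$ be the probability measure on $\RR^n/\ZZ^n$ defined by $\int G\,d\nu_h=\int\widetilde G|w|^2dz$.

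\begin{lemm}\label{l:nu}
Suppose that $\nu_h\to\nu$ weakly along a sequence $h\to0$. Then $\nu$ is supported in $\{x\in Z:\tr A(x)=\mu\}$, and along this sequence
\[
\lc/h\to\mu,\qquad\kappa(w)\to\frac1{16}\int\sum_{j=1}^nA_{jj}^2\,d\nu .
\]
\end{lemm}

\begin{proof}
Since $\int Vd\nu_h=\cO(h)$, $\nu$ is supported in $Z$. For $x_0\in Z$ we have $h^{-1}V(x_0+h^{1/2}z)\to|A(x_0)z|^2$ locally uniformly, and the bottom of the spectrum of $-\Delta+|Az|^2$ is $\tr A$. Compactly supported test functions therefore give $\limsup\lc/h\le\mu$.

For $0<\epsilon<1$ we construct a smooth periodic vector field $F$ such that
\begin{equation}\label{eq:F}
|F|^2\le V,\qquad|F'|\le C,\qquad 0\le A-F'\le\epsilon I\ \text{ on }Z,
\end{equation}
with $C$ independent of $\epsilon$. On the $\delta$-neighbourhood $Z_\delta$ of $Z$, with $\delta$ small depending on $\epsilon$, put
\[
S:=\tfrac12V''+\epsilon^2I\ge\tfrac12\epsilon^2I,\qquad F_0:=\tfrac12S^{-1/2}\nabla V .
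\]
Taylor's formula gives
\[
0\le V(x+y)\le V(x)+\nabla V(x)\cdot y+\langle S(x)y,y\rangle,\qquad|y|\le c\epsilon^2 .
\]
For small $\delta$ we may take $y=-\frac12S^{-1}\nabla V(x)$, and this gives $|F_0|^2\le V$ on $Z_\delta$. On $Z$ we have $F_0=0$ and $F_0'=(A^2+\epsilon^2)^{-1/2}A^2$, so $0\le A-F_0'\le\epsilon I$. After decreasing $\delta$, we have $|F_0'|\le C$ and $|F_0|\le C\delta$ on $Z_\delta$. Then \eqref{eq:F} holds for $F:=\chi F_0$, where $0\le\chi\le1$ is a smooth periodic cutoff, equal to $1$ near $Z$ and supported in $Z_\delta$, with $|\nabla\chi|\le C/\delta$.

Put $f:=h^{-1/2}\widetilde F$ and $g:=\nabla w+fw$. Integration by parts gives
\[
\langle\widetilde Pw,w\rangle\ge\|\nabla w\|^2+\|fw\|^2=\|g\|^2+\int\operatorname{div}F\,d\nu_h .
\]
By \eqref{eq:w} and \eqref{eq:F}, it follows that $\liminf\lc/h\ge\mu-n\epsilon$ and
\[
\limsup\|g\|^2+\int(\tr A-\mu)\,d\nu\le n\epsilon .
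\]
As $\epsilon$ is arbitrary, this proves the claims about $\lc$ and the support of $\nu$.

Fix $j$, and write $\partial=\partial_j$ and $\beta:=\partial_jF_j$. Then $\partial f_j=\widetilde\beta$ and $\partial^3f_j=\cO_\epsilon(h)$. We substitute $\partial w=g_j-f_jw$ twice, and use the identity $2\Real(\bar w\,\partial^3w)=\partial^3|w|^2-3\partial|\partial w|^2$ and the $H^3$ bound in \eqref{eq:w}:
\begin{align*}
\|\partial^2w\|^2&=-\Real\langle\partial^3w,\partial w\rangle=\Real\langle\partial^3w,f_jw\rangle+\cO(\|g\|)\\
&=\tfrac32\int\widetilde\beta\,|\partial w|^2dz+\cO_\epsilon(h)+\cO(\|g\|)\\
&=-\tfrac32\Real\int\widetilde\beta f_jw\,\overline{\partial w}\,dz+\cO_\epsilon(h)+\cO(\|g\|)\\
&=\tfrac34\int\partial_j(\beta F_j)\,d\nu_h+\cO_\epsilon(h)+\cO(\|g\|).
\end{align*}
The constants in $\cO(\|g\|)$ do not depend on $\epsilon$. On $Z$ we have $\partial_j(\beta F_j)=\beta^2=A_{jj}^2+\cO(\epsilon)$. Letting $h\to0$ and then $\epsilon\to0$ gives $\|\partial_j^2w\|^2\to\frac34\int A_{jj}^2d\nu$, and the lemma follows.
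\end{proof}

\begin{proof}[Proof of Theorem \ref{t:const}]
Let $k=2$. From any sequence $h\to0$ we extract a subsequence along which the measures associated with $u_\pm$ converge to limits $\nu^\pm$. By \eqref{eq:sand}, \eqref{eq:w} and Lemma \ref{l:nu}, along this subsequence
\begin{equation}\label{eq:nu}
\frac1{16\mu}\int\sum_jA_{jj}^2\,d\nu^--o(1)\le\frac{1-d(h)}h\le\frac1{16\mu}\int\sum_jA_{jj}^2\,d\nu^++o(1).
\end{equation}
On the supports of $\nu^\pm$ we have $A_{jj}\ge0$ and $\sum_jA_{jj}=\mu$. So $\mu^2/n\le\sum_jA_{jj}^2\le\mu^2$ there, which proves \eqref{eq:const}.

For the example we may assume that $n\ge2$. Put $\theta_1:=(1,0,\dots,0)$, $\theta_2:=n^{-1/2}(1,\dots,1)$, and
\[
U_i(\varrho):=\exp\big(-\varrho^{-2-(-1)^i\sin\log\log(1/\varrho)}\big),\qquad i=1,2 .
\]
These functions are increasing for small $\varrho>0$ and vanish to infinite order at $0$. Let $V$ be smooth, periodic, and positive except at two points $x_1,x_2$ of $\RR^n/\ZZ^n$, near which
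\[
V(x_i+t\theta_i+y)=t^2+U_i(|y|),\qquad t\in\RR,\quad y\perp\theta_i .
\]
Then $A(x_i)=\theta_i\theta_i^T$ and $\mu=1$. The sum $\sum_jA_{jj}^2$ equals $1$ at $x_1$ and $1/n$ at $x_2$.

Let $\varrho\to0$ along the sequence on which $\sin\log\log(1/\varrho)=1$, and put $h^2:=\varrho^2e^{-1/\varrho}$. Then
\[
U_1(\varrho)=h^2/\varrho^2,\qquad U_2(\sqrt\varrho)=\exp\big(-\varrho^{-1-\frac12\cos\log2}\big)\le h^2/\varrho .
\]
Test $-h^2\Delta+V$ near $x_2$ on a cut-off Gaussian in $t$ times a bump function on $|y|\le\sqrt\varrho$. This gives $\lc\le h+Ch^2/\varrho$. On functions supported near $x_1+\ZZ^n$, however, the operator is at least $h+ch^2/\varrho^2$. This follows from $-h^2\partial_t^2+t^2\ge h$ and from Lemma \ref{l:poin} in the variable $y$, on cubes of side $4\varrho$.

Let $\chi^2+\chi_0^2=1$ be a smooth periodic partition of unity, with $\chi=1$ near $x_1$ and $\chi$ supported near $x_1+\ZZ^n$. Put $u':=\chi(h\,\cdot)u_\pm$. The IMS formula, $\Pc\ge\lc$ and \eqref{eq:upm} give
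\[
(c\varrho^{-2}-C\varrho^{-1})h^2\|u'\|^2\le\langle(\Pc-\lc)u',u'\rangle\le Ch^2 .
\]
Hence $\|u'\|\to0$ and $\nu^\pm=\delta_{x_2}$. By \eqref{eq:nu}, $(1-d(h))/h\to1/(16n)$ along this sequence. Along the sequence on which $\sin\log\log(1/\varrho)=-1$, the two wells exchange roles and the limit is $1/16$.
\end{proof}

\subsection{Degenerate wells in dimension one}
Let $n=1$. The zeros of $V$ are then isolated and $k$ is even. Let $a$ be the minimum of $V^{(k)}/k!$ over the zeros of order $k$. Let $E_0<E_1$ be the two lowest eigenvalues of $-\partial_z^2+az^k$, and let $\phi$ be its normalized ground state.

\begin{prop}\label{p:1d}
If $n=1$ and $k<\infty$, then
\[
d(h)=1-\Big(\frac{\|\phi''\|^2}{12E_0}+o(1)\Big)h^{\frac{2k}{k+2}} .
\]
\end{prop}

\begin{proof}
Testing at a zero which realizes $a$ gives $\limsup r^{-k}\lc\le E_0$. Enumerate the zeros of $V$ in $\RR$ as $x_i$, $i\ge1$, and fix $0<\epsilon<\frac12$. Choose a smooth partition of unity $\sum_{i\ge0}\chi_i^2=1$, invariant as a family under integer translations, such that the $\chi_i$ with $i\ge1$ have disjoint supports, $\chi_i=1$ near $x_i$, and
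\[
V(x)\ge(1-\epsilon)a(x-x_i)^k\quad\text{on the support of }\chi_i .
\]
This is possible also at zeros of order less than $k$. Put
\[
\phi_i(z):=\phi(z-x_i/r),\qquad c_i:=\langle\widetilde\chi_iw,\phi_i\rangle,\qquad m:=\sum_{i\ge1}|c_i|^2\le1 .
\]
For small $h$ we have $r^{-k}V\ge E_1$ on the support of $\chi_0$, so the IMS formula gives
\[
\langle\widetilde Pw,w\rangle\ge(1-\epsilon)\big(E_0m+E_1(1-m)\big)-\cO_\epsilon(r^2).
\]
By \eqref{eq:w}, it follows that $r^{-k}\lc\to E_0$, and that $1-m\le C\epsilon$ for small $h$.

The function $w_0:=\sum_{i\ge1}c_i\widetilde\chi_i\phi_i$ satisfies $\langle w,w_0\rangle=m\ge\|w_0\|^2$, so $\|w-w_0\|^2\le1-m$. Since $\phi$ is a Schwartz function, $\|w_0\|_{H^3}\le C$ for small $h$, and $\kappa(w_0)=m\kappa(\phi)+o(1)$. Interpolation between $L^2$ and $H^3$ gives $\|w-w_0\|_{H^2}\le C\epsilon^{1/6}$. As $\epsilon$ is arbitrary, $\kappa(w)\to\kappa(\phi)=\|\phi''\|^2/12$. The proposition now follows from \eqref{eq:sand} and \eqref{eq:w}.
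\end{proof}

\begin{thebibliography}{BWZ}

\bibitem[AB]{AB} P.~Auscher and B.~Ben Ali, \emph{Maximal inequalities and Riesz transform estimates on $L^p$ spaces for Schr\"odinger operators with nonnegative potentials}, Ann. Inst. Fourier \textbf{57} (2007), 1975--2013.

\bibitem[BWZ]{BWZ} S.~Becker, J.~Wittsten and M.~Zworski, \emph{Discrete vs.\ continuous in the semiclassical limit}, \arXiv{2406.05934}.

\bibitem[CGJ]{CGJ} H.~Cornean, H.~Garde and A.~Jensen, \emph{Norm resolvent convergence of discretized Fourier multipliers}, \arXiv{2010.16215}.

\bibitem[DSS]{DSS} I.~Detherage, N.~Srivastava and Z.~Stier, \emph{On the ground state energies of discrete and semiclassical Schr\"odinger operators}, Pure Appl. Anal. \textbf{6} (2024), 955--976.

\bibitem[Fe]{Fe} C.~Fefferman, \emph{The uncertainty principle}, Bull. Amer. Math. Soc. \textbf{9} (1983), 129--206.

\bibitem[KPV]{KPV} M.~Keller, L.~Pettinari and C.~J.~F.~van de Ven, \emph{Coupling of the continuum and semiclassical limit. Part I: convergence of eigenvalues}, \arXiv{2602.23156}.

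\bibitem[KR1]{KR1} M.~Klein and E.~Rosenberger, \emph{Harmonic approximation of difference operators}, \arXiv{1706.06357}.

\bibitem[KR2]{KR2} M.~Klein and E.~Rosenberger, \emph{Asymptotic eigenfunctions for a class of difference operators}, \arXiv{1702.00965}.

\bibitem[Me]{Me} A.~Melin, \emph{Lower bounds for pseudo-differential operators}, Ark. Mat. \textbf{9} (1971), 117--140.

\bibitem[NT]{NT} S.~Nakamura and Y.~Tadano, \emph{On a continuum limit of discrete Schr\"odinger operators on square lattice}, \arXiv{1903.10656}.

\bibitem[Sh]{Sh} Z.~Shen, \emph{$L^p$ estimates for Schr\"odinger operators with certain potentials}, Ann. Inst. Fourier \textbf{45} (1995), 513--546.

\bibitem[Si]{Si} B.~Simon, \emph{Semiclassical analysis of low lying eigenvalues. I. Non-degenerate minima: asymptotic expansions}, Ann. Inst. H. Poincar\'e Sect. A \textbf{38} (1983), 295--308.

\end{thebibliography}

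\end{document}
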